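\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tk}{\tilde k}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\title{Zero-cycles on rational surfaces\\ and fibrations in homogeneous spaces}
\author{Claude}
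\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic zero, a del Pezzo surface with a rational point and maximal Galois action is stably birational to a fibration in homogeneous spaces over projective space if and only if its degree is at least $4$. The fibres may be homogeneous under any connected linear group, with any stabiliser. In degree at most $3$, no such fibration even dominates the surface on zero-cycles. We also determine when the index of a geometrically rational surface can be made prime to $\ell$ by repeatedly passing to function fields of homogeneous spaces. Finally, we show that maps from pointed homogeneous spaces to such a surface lift to a universal torsor. The proofs use equivariant $K$-theory.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over a field $k$ of characteristic $0$. A \emph{homogeneous space} is a variety with a geometrically transitive action of a connected linear algebraic group. It need not have a rational point, and the stabilisers are arbitrary. A \emph{homogeneous fibration} is a dominant morphism $Y\to Z$ of smooth, projective, geometrically integral varieties whose generic fibre is birational to a homogeneous space. Examples are conic, quadric and Severi--Brauer bundles, and varieties given by norm equations.

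Let $X$ be a smooth, projective, geometrically rational surface. Its arithmetic is usually studied by reduction to simpler varieties, in one of two ways.

The first is descent to a universal torsor $\cT\to X$. Colliot-Th\'el\`ene and Sansuc asked whether $\cT$ is rational as soon as it has a rational point \cite[\S 2.8]{CTS87}, and Cao \cite{Cao} tested this with unramified cohomology of degree $3$. The answer is positive for del Pezzo surfaces of degree $4$ \cite{TZ}. It is negative for some del Pezzo surfaces of degrees $2$ and $1$ and for some conic bundles \cite{STZ}.

The second is the fibration method. Salberger \cite{Sal} used it to prove the local-global conjecture for zero-cycles on conic bundles. By work of Harpaz and Wittenberg \cite{HW16,HW20}, that conjecture holds for every homogeneous fibration over $\PP^n$.

By the theorems of Segre and Manin \cite{Man}, a minimal cubic surface is not birational to a conic bundle. But the conjecture is invariant under \emph{stable} birational equivalence, which is much coarser; see \cite{TZ} for nonrational surfaces that are stably rational. One may therefore ask whether the remaining del Pezzo surfaces become homogeneous fibrations after adding variables. We show that in general they do not.

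We prove this in a stronger form. Say that a smooth projective variety $Y$ \emph{dominates $X$ on zero-cycles} if there is a correspondence $\Gamma\in\CH^2(Y\times X)$ such that $\Gamma_*:\CH_0(Y_L)\to\CH_0(X_L)$ is surjective for every field extension $L/k$. This holds if $Y$ is stably birational to $X$. The results of the paper are as follows.

\begin{itemize}
\item[(a)] Let $X$ be a del Pezzo surface of degree at most $3$ on which Galois acts through the whole Weyl group, or a general diagonal cubic surface. Then no homogeneous fibration over $\PP^n$ dominates $X$ on zero-cycles. The same holds over any base whose geometric Picard group is a direct summand of a permutation lattice (Theorem \ref{main} and Corollary \ref{examples}).

\item[(b)] A del Pezzo surface with a rational point and maximal Galois action is stably birational to a homogeneous fibration over a projective space if and only if its degree is at least $4$ (Corollary \ref{threshold}).

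\item[(c)] Let $\ell$ be a prime dividing the index of $X$. The index can be made prime to $\ell$ by a tower of function fields of homogeneous spaces exactly when, over the fixed field of a Sylow $\ell$-subgroup, a minimal model of $X$ is a conic bundle or a del Pezzo surface of degree at least $5$ (Theorem \ref{index}).

\item[(d)] Every rational map to $X$ from a homogeneous space with a rational point lifts to a universal torsor (Corollary \ref{lift}).
\end{itemize}

Result (c) concerns the existence of zero-cycles of degree one. It says that towers of homogeneous spaces produce no such cycles beyond the classical cases. Result (a) gives an obstruction that persists when $X$ has rational points.

These results do not decide the question of Colliot-Th\'el\`ene and Sansuc for cubic surfaces. Also, (a) concerns a single fibration and surjectivity over all fields. It does not exclude iterated fibrations, nor arguments special to number fields.

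The starting point is a theorem of Merkurjev \cite{Mer97,Mer05} comparing equivariant and ordinary $K$-theory. Passing from the $K$-theory of a homogeneous variety to its generic point is the method of the index reduction formulas for algebras \cite{MPW}; see also \cite{MP} for tori. We apply it to zero-cycles on a surface, which inject into $K_0$. For (a) we add a descent to a generalised Severi--Brauer variety and a residue computation.

When the base is a point and the stabiliser is connected, an obstruction to stable birationality was already available, because the Picard lattice is then flasque \cite{CTK}. This fails over $\PP^1$, for instance for Ch\^atelet surfaces. Surfaces whose index survives over a field of cohomological dimension one were found by Colliot-Th\'el\`ene and Madore \cite{CTM}. Euler characteristics are used to control the index in \cite{ELW}.

\subsection*{Conventions and notation}

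All fields have characteristic $0$. Surfaces are smooth, projective and geometrically integral. We write $\overline X$ for the base change of $X$ to an algebraic closure. The index $\ind(X)$ is the gcd of the degrees of the closed points of $X$. The \emph{Galois image} of a geometrically rational surface is the image of the absolute Galois group in $\mathrm{Aut}(\Pic\overline X)$.

For $\psi\in H^1(F,\Q/\Z)$ and $c\in F^\times$, we write $(\psi,c)\in\Br(F)$ for the cyclic class. The classes split by the cyclic extension $F_\psi$ are exactly the $(\psi,c)$, and $(\psi,c)=0$ if and only if $c$ is a norm from $F_\psi$. For residues and corestriction we refer to \cite{GS}.

\section{Background}

\subsection{Zero-cycles and $K_0$ of a surface}

Let $X$ be a surface over a field $F$. Sending a closed point to its structure sheaf gives an exact sequence
\begin{equation}\label{K0}
0\to\CH_0(X)\to K_0(X)\xrightarrow{(\rk,\det)}\Z\oplus\Pic X\to0,
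\end{equation}
see \cite[Example 15.3.6]{Ful}. If $\Pic X$ is infinite cyclic and generated by $\omega_X$, then
\begin{equation}\label{split}
K_0(X)=\Z[\cO_X]\oplus\Z[\omega_X]\oplus\CH_0(X).
\end{equation}
We write $\pr:K_0(X)\to\CH_0(X)$ for the projection. It commutes with field extension and with push-forward along finite extensions, as long as the hypothesis on $\Pic$ holds over both fields.

\subsection{Torsors}

Let $R$ be an $F$-torus with character lattice $\widehat R$. Let $V$ be a smooth geometrically integral variety such that $\overline V$ has only constant units. There is an exact sequence \cite[\S 1.5]{CTS87}
\begin{equation}\label{type}
0\to H^1(F,R)\to H^1(V,R)\xrightarrow{\ \mathrm{type}\ }\Hom_{\mathrm{Gal}}(\widehat R,\Pic\overline V).
\end{equation}
The last map is surjective if $V(F)\neq\emptyset$. A torsor is \emph{universal} if its type is an isomorphism.

For $\tau\in H^1(V,R)$ and $e\in H^1(F,\widehat R)$, the cup product $\tau\cup e$ lies in $\ker(\Br V\to\Br\overline V)$. Its image in $H^1(F,\Pic\overline V)$ is, up to sign, the image of $e$ under the type of $\tau$ \cite[Theorem 4.1.1]{Sko}.

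If $V$ is proper, classes in $H^1(V,R)$ and $\Br V$ can be evaluated on $\CH_0(V_L)$ for any $L/F$, using corestriction \cite[Proposition 12]{CTS77}. We have $(\tau\cup e)(z)=\tau(z)\cup e$. If $\alpha\in\Br V$, then $\alpha(z)$ is unramified at every discrete valuation of $L$ trivial on $F$. This follows from the valuative criterion of properness and the compatibility of residues with corestriction.

\subsection{Equivariant $K$-theory}

\begin{thm}[Merkurjev \cite{Mer97,Mer05}]\label{merk}
Let $H$ be a connected reductive group over $F$ whose derived group $H'$ is simply connected and such that $H/H'$ is a quasi-trivial torus. For every smooth quasi-projective $H$-variety $V$, the group $K_0(V)$ is generated by the classes of $H$-equivariant coherent sheaves.
\end{thm}

The conclusion also holds for a connected linear group $H$ with a Levi subgroup $H_0$ of this kind. Indeed, $H_0$-equivariant sheaves on $V$ correspond to $H$-equivariant sheaves on $V\times H/H_0$. The projection $V\times H/H_0\to V$ is a tower of equivariant torsors under vector bundles, so homotopy invariance \cite{Tho} applies. By the existence of flasque resolutions \cite{CT08}, every connected linear group is a quotient of such an $H$.

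\section{$K$-theory over the function field of a homogeneous space}

The main result of this section is Proposition \ref{gen}. We first fix notation for it.

Let $X$ be a surface and $Y$ a homogeneous space over a field $F$, and put $L=F(Y)$. Let $F'/F$ be a finite extension, $D$ a central division $F'$-algebra, and $E$ a coherent sheaf of right $\cO_{X_{F'}}\otimes_{F'}D$-modules. The ring $L'=F'\otimes_FL$ is a field. Let $M$ be a minimal left ideal of $D_{L'}$. Then $E\otimes_DM$ is a coherent sheaf on $X_{L'}$. We denote the class of its push-forward to $X_L$ by
\[
\langle F',D,E\rangle\in K_0(X_L).
\]

\begin{prop}\label{gen}
The classes $\langle F',D,E\rangle$ generate $K_0(X_L)$.
\end{prop}

\begin{proof}
We may assume that $Y$ is homogeneous under a group $H$ for which the conclusion of Theorem \ref{merk} holds. Let $H$ act trivially on $X$. Restriction $K_0(X\times Y)\to K_0(X_L)$ is surjective, so it suffices to treat the restriction of an $H$-equivariant coherent sheaf $\cF$ on $X\times Y$.

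Fix $y\in Y(\overline F)$, with stabiliser $H_y$. Taking the fibre at $y$ identifies equivariant coherent sheaves on $\overline Y$ with finite-dimensional representations of $H_y$. It also identifies equivariant coherent sheaves on $\overline X\times\overline Y$ with coherent sheaves on $\overline X$ carrying an action of $H_y$.

Let $V$ be a simple object in the category of equivariant coherent sheaves on $Y$. Then $D=\End_H(V)$ is a finite-dimensional division $F$-algebra. The socle of $V_{\overline F}$ is nonzero and Galois stable, so it is everything. Hence the representation $W=V_y$ is semisimple. Let $q:X\times Y\to Y$ be the projection. Define a sheaf of right $\cO_X\otimes_FD$-modules by
\[
E_V(U)=\Hom_H\bigl(q^*V|_{U\times Y},\,\cF|_{U\times Y}\bigr).
\]
Over $\overline F$ it becomes $\mathcal Hom_{H_y}(W\otimes\cO,\cF_y)$, so it is coherent. The evaluation map $E_V\boxtimes_DV\to\cF$ becomes
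\[
\mathcal Hom_{H_y}(W\otimes\cO,\cF_y)\otimes_{\End_{H_y}(W)}W\longrightarrow\cF_y .
\]
This map is injective because $W$ is semisimple.

Suppose $\cF\neq0$. We claim that $E_V\neq0$ for some $V$. The sections of $\cF_y$ over a suitable affine open set contain a simple representation $W_0$. The corresponding equivariant sheaf is defined over a finite extension of $F$. Push it forward to $Y$. Some simple subquotient $V$ of the push-forward has $W_0$ as a direct summand of $V_y$, and this proves the claim.

By noetherian induction, $\cF$ has a finite filtration with quotients $E\boxtimes_DV$. Let $F'$ be the centre of $D$. The generic fibre of $V$ is a left module over $D\otimes_FL=D_{L'}$, hence a direct sum of copies of $M$. So the restriction of $E\boxtimes_DV$ to $X_L$ has class a multiple of $\langle F',D,E\rangle$.
\end{proof}

\begin{cor}\label{lift}
Let $X$ be a surface and $Y$ a homogeneous space over $k$, with $Y(k)\ne\emptyset$.
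\begin{itemize}
\item[(1)] The map $\CH_0(X)\to\CH_0(X_{k(Y)})$ is bijective.
\item[(2)] If $X$ is geometrically rational, every rational map $Y\dashrightarrow X$ lifts to a rational map from $Y$ to some universal torsor over $X$.
\end{itemize}
\end{cor}

\begin{proof}
Since $Y$ has a smooth rational point, $L'$ embeds in a field of iterated Laurent series over $F'$. So $D_{L'}$ is a division algebra and $M=D_{L'}$. Every generator $\langle F',D,E\rangle$ therefore comes from $K_0(X)$. As $\Pic X\to\Pic X_{k(Y)}$ is injective, \eqref{K0} gives surjectivity in (1). Injectivity follows by specialising at the rational point.

For (2), the Lang--Nishimura lemma gives $X(k)\neq\emptyset$, so there is a universal torsor $\cT$. The rational map is a point $x\in X(k(Y))$. By (1), $x$ is rationally equivalent to a zero-cycle $z$ defined over $k$. The universal torsor of class $[\cT]-\cT(z)$ is then trivial over $x$.
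\end{proof}

\section{Surfaces without a zero-cycle of degree one}

Call $L/k$ a \emph{homogeneous tower} if there are fields $k=F_0\subset\dots\subset F_r=L$ with $F_{i+1}=F_i(Y_i)$, where each $Y_i$ is a homogeneous space over $F_i$. Purely transcendental steps are allowed, since affine space is homogeneous.

By Iskovskikh's classification \cite{Isk}, a minimal geometrically rational surface is either a conic bundle over a conic or a del Pezzo surface of Picard rank one.

\begin{thm}\label{index}
Let $X$ be a geometrically rational surface over $k$, and $\ell$ a prime dividing $\ind(X)$. Let $k_\ell/k$ be the finite extension corresponding to a Sylow $\ell$-subgroup of the Galois image. Let $X'$ be a minimal model of $X_{k_\ell}$.
\begin{itemize}
\item[(1)] If $X'$ is a conic bundle or a del Pezzo surface of degree at least $5$, then $\ell\nmid\ind(X_L)$ for some homogeneous tower $L/k$.
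\item[(2)] If $X'$ is a del Pezzo surface of Picard rank one and degree at most $4$, then $\ell\mid\ind(X_L)$ for every homogeneous tower $L/k$.
\end{itemize}
\end{thm}

\begin{proof}
The degree $[k_\ell:k]$ is prime to $\ell$, so $\ell\mid\ind(X')$.

(1) Del Pezzo surfaces of degree $5$ and $7$ have rational points, so they do not occur. Minimal del Pezzo surfaces of degree $8$ or $9$ are homogeneous, and those of degree $6$ contain a dense torsor under a torus. A conic bundle has a homogeneous base and a homogeneous generic fibre. Weil restriction preserves homogeneous spaces, so in each case the function field $L$ of $R_{k_\ell/k}X'$ is a homogeneous tower. The surface $X'$, and hence $X$, has a point over $L\otimes_kk_\ell$. This field has degree prime to $\ell$ over $L$.

(2) The base change of a homogeneous tower to $k_\ell$ is a homogeneous tower. So we may assume that $k=k_\ell$ and $X=X'$. The Galois image is now an $\ell$-group. Its invariants in $\Pic\overline X$ are $\Z\omega_X$, because $\omega_X$ is primitive. Both properties are preserved along a tower. By induction it suffices to treat one step $L=F(Y)$, assuming $\ell\mid\ind(X_F)$.

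Consider the homomorphism $\varepsilon=\chi-\rk$ from $K_0$ to $\Z/\ell$, where $\chi$ is the Euler characteristic. On zero-cycles it is the degree modulo $\ell$. By Proposition \ref{gen}, it is enough to show that
\[
\varepsilon\langle F',D,E\rangle=[F':F]\cdot\varepsilon(E\otimes_DM)
\]
vanishes. We may assume $\ell\nmid[F':F]$. Then $\ell\mid\ind(X_{F'})$, and the Galois image over $F'$ is unchanged. This has two consequences.

First, $\varepsilon$ vanishes on $K_0(X_{F'})$, by \eqref{split} and $\chi(\cO_X)=\chi(\omega_X)=1$. Second, every Galois invariant divisor class is defined over $F'$, so $\Br F'\to\Br F'(X)$ is injective.

Let $n=\deg D$ and $j=\ind D_{L'}$. Then $D_{L'}\cong M^{n/j}$, so
\[
E_{L'}\cong(E\otimes_DM)^{n/j}.
\]
If $\ell\nmid n$, the vanishing follows from $\varepsilon(E)=0$.

Suppose $\ell\mid n$. The cohomology groups of $E$ are $D$-modules, so $n^2\mid\chi(E)$. Hence $nj\mid\chi(E\otimes_DM)$. Let $m=\ind D_{F'(X)}$. The generic fibre of $E$ is a $D_{F'(X)}$-module, so $nm\mid\rk E$. Hence $mj\mid\rk(E\otimes_DM)$. The prime $\ell$ divides the order of $D$ in $\Br F'$, and thus its order in $\Br F'(X)$. So $\ell\mid m$, and both terms of $\varepsilon(E\otimes_DM)$ vanish.
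\end{proof}

For example, let $X$ be a cubic surface with Galois image $W(E_6)$ and no rational point. Its index is $3$ by \cite{AS}. A Sylow $3$-subgroup contains the group $G$ of \S\ref{setup} below, so its invariants have rank one. Thus $X$ has index $3$ over every homogeneous tower.

\section{Cubic surfaces}

The main result of this section is Theorem \ref{main}. We construct a function $u$ on a cubic surface that is not a constant times a product of norms from four cubic fields. We then show that it becomes such a product on any homogeneous fibration.

\subsection{The Galois action}\label{setup}

Let $X$ be a smooth cubic surface with hyperplane class $h$. The lattice $\Lambda=h^\perp\subset\Pic\overline X$ is a root lattice of type $E_6$. It contains, with index $3$, an orthogonal sum $\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ of root lattices of type $A_2$. Choose $w_i\in\Lambda_i^*$ generating $\Lambda_i^*/\Lambda_i$ such that $w_1+w_2+w_3\in\Lambda$. Let $\sigma_i\in W(\Lambda_i)$ have order $3$, and put
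\[
G=\{\sigma_1^{a_1}\sigma_2^{a_2}\sigma_3^{a_3}\ :\ a_1+a_2+a_3\equiv0\bmod3\}\cong(\Z/3)^2 .
\]

\begin{thm}\label{main}
Let $X$ be a smooth cubic surface over $k$ whose Galois image contains a conjugate of $G$. Let $Y\to Z$ be a homogeneous fibration such that $\Pic\overline Z$ is a direct summand of a finitely generated permutation module. Then $Y$ does not dominate $X$ on zero-cycles.
\end{thm}

The hypothesis on $Z$ holds for projective spaces and for smooth complete intersections of dimension at least $3$. It also holds for smooth compactifications of universal torsors over geometrically rational surfaces \cite[Th\'eor\`eme 2.1.2]{CTS87}.

Domination on zero-cycles and the hypotheses on $Y\to Z$ are preserved by field extension. Pass first to the finite extension corresponding to $G$, and then to the function field of $X\times Z$. \emph{For the rest of this section we may therefore assume that the Galois image is $G$, and that $X$ and $Z$ have rational points.}

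Let $\tk/k$ be the splitting field, with group $G$. The characters $\psi_i=a_i/3$ of $G$, for $i=1,2,3$, are pairwise independent. Put $C_i=\ker\psi_i$, and let $C_4$ be the fourth subgroup of order $3$. Let $k_i$ be the fixed field of $C_i$.

Call an extension $L/k$ \emph{full} if $\tk\otimes_kL$ is a field. An extension that is not full contains a copy of some $k_i$. For $L$ full, let $N_i$ be the norm of $k_iL/L$, and put
\[
\cN(L)=k^\times\cdot\prod_{i=1}^4N_i\bigl((k_iL)^\times\bigr)\subset L^\times .
\]
For a $G$-module $P$, we also write $N_i:P^{C_i}\to P^G$ for the sum over $G/C_i$. We write $S_i:P\to P^{C_i}$ for the sum over $C_i$.

\begin{lem}\label{lattice}
Let $P=\Pic\overline X$. Then $P^{C_1}=\Z h\oplus\Lambda_1$ and $P^G=\Z h$. The projection
\[
\varphi:P^{C_1}\to\Lambda_1/(\sigma_1-1)\Lambda_1\cong\Z/3
\]
is $G$-invariant, and it vanishes on $P^G$ and on $S_1P$.
\end{lem}

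\begin{proof}
Write $x\in P$ as $\frac13(x\cdot h)h+\lambda_1+\lambda_2+\lambda_3$ with $\lambda_i\in\Lambda_i^*$. The group $C_1$ acts trivially on $\Lambda_1$, and without nonzero fixed vectors on $\Lambda_2$ and $\Lambda_3$.

If $x$ is fixed by $C_1$, then $\lambda_2=\lambda_3=0$. So $\lambda_1\cdot w_1=x\cdot(w_1+w_2+w_3)$ is an integer, and $\lambda_1\in\Lambda_1$. Since $h$ is primitive, this gives the formula for $P^{C_1}$, and then the formula for $P^G$.

For arbitrary $x$ we have $S_1x=(x\cdot h)h+3\lambda_1$. We conclude because $3\Lambda_1^*=(\sigma_1-1)\Lambda_1$.
\end{proof}

In particular, \eqref{split} holds over every full extension of $k$.

\subsection{Products of four norms}

For a $G$-module $P$, consider
\[
N:\bigoplus_{i=1}^4P^{C_i}\to P^G,\qquad(x_i)\mapsto\sum_iN_ix_i .
\]
Write $[x]_i$ for $x$ placed in the $i$-th summand. The following \emph{elementary} elements lie in $\ker N$:
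\[
[(g-1)x]_i\ \ (x\in P^{C_i},\ g\in G),\qquad
[S_ix]_i-[S_jx]_j\ \ (x\in P),\qquad
[x]_i-[x]_j\ \ (x\in P^G).
\]
Let $\mathfrak h(P)$ be the quotient of $\ker N$ by the subgroup they generate. This is an additive functor of $P$, and it commutes with direct sums.

\begin{lem}\label{perm}
If $P$ is a direct summand of a permutation module, then $\mathfrak h(P)=0$.
\end{lem}

\begin{proof}
We may take $P=\Z[G/C]$ for a subgroup $C$. Let $b$ be a basis element. We check that $\bigoplus P^{C_i}$ is generated, modulo elementary elements, by one element with nonzero image under $N$. As $P^G$ is torsion-free, this suffices.

If $C=1$, then $P^{C_i}=S_iP$, and the first two kinds of elements reduce everything to multiples of $[S_1b]_1$. If $C=C_m$, then $P^{C_i}=\Z S_ib$ for $i\ne m$, and they reduce everything to multiples of $[b]_m$. If $C=G$, the third kind reduces everything to multiples of $[b]_1$.
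\end{proof}

Let $V$ be a smooth, projective, geometrically integral $k$-variety with a rational point. Call $f\in k(V)^\times$ \emph{admissible} if
\[
\dv f=\sum_iN_i\Delta_i\quad\text{with }\Delta_i\in\Div V_{k_i}=(\Div V_{\tk})^{C_i}.
\]
A prime divisor whose function field contains $k_i$ is a norm from $V_{k_i}$. Three times any divisor is a norm from $V_{k_1}$. So $f$ is admissible as soon as its order is divisible by $3$ along every prime divisor with full function field.

\begin{lem}\label{crit}
For $f$ admissible, the classes of the $\Delta_i$ define an element $\delta(f)\in\mathfrak h(\Pic V_{\tk})$ depending only on $f$. It vanishes if and only if $f\in\cN(k(V))$.
\end{lem}

\begin{proof}
Independence of the $\Delta_i$ follows from $\mathfrak h(\Div V_{\tk})=0$. If $f\in\cN(k(V))$, we may choose all the $\Delta_i$ principal, so $\delta(f)=0$.

Conversely, since $V(k)\ne\emptyset$, the map $(\Div V_{\tk})^C\to(\Pic V_{\tk})^C$ is surjective for every subgroup $C$. So elementary elements for $\Pic V_{\tk}$ lift to elementary elements for $\Div V_{\tk}$. If $\delta(f)=0$, we can subtract such lifts and arrange that $\Delta_i=\dv y_i$ with $y_i\in k_i(V)^\times$. Then $f/\prod N_iy_i$ has zero divisor, hence is constant.
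\end{proof}

\subsection{Three Brauer classes}

Let $R$ be the torus with character lattice $\Lambda$. Let $\tau\in H^1(X,R)$ be a torsor whose type is the inclusion $\Lambda\subset\Pic\overline X$. It is a quotient of a universal torsor.

Let $e_i\in H^1(k,\Lambda)$ be the class of the cocycle $g\mapsto gw_i-w_i$, for $i=1,2,3$. Since $w_1+w_2+w_3\in\Lambda$ and $C_i$ fixes $w_i$, we have
\begin{equation}\label{rel}
e_1+e_2+e_3=0,\qquad e_i|_{k_i}=0 .
\end{equation}
Put $\alpha_i=\tau\cup e_i\in\Br X$. As $\alpha_1$ is split by $k_1$, we can write $\alpha_1=(\psi_1,u)$ with $u\in k(X)^\times$.

\begin{prop}\label{nontrivial}
The function $u$ does not lie in $\cN(k(X))$.
\end{prop}

\begin{proof}
The image of $e_1$ in $H^1(k,\Pic\overline X)$ is the inflation of a generator of
\[
H^1(G/C_1,\Z h\oplus\Lambda_1)=\Lambda_1^*/\Lambda_1 .
\]
Inflation is injective on $H^1$, so $\alpha_1$ does not come from $\Br k$.

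Since $\alpha_1$ is unramified on $X$, we have $\dv u=N_1\Delta$ for a divisor $\Delta$ on $X_{k_1}$. Thus $u$ is admissible. The class of $\Delta$ is killed by $N_1$, so it lies in $\Lambda_1$.

Suppose $\varphi(\Delta)=0$. Then $\Delta=(g-1)\Delta'+\dv y$, where $g$ generates $G/C_1$ and $\Delta'$, $y$ are defined over $k_1$. So $u$ is a constant times $N_1y$, and $\alpha_1$ is constant, which is false. Hence $\varphi(\Delta)\ne0$.

By Lemma \ref{lattice}, the map $(x_i)\mapsto\varphi(x_1)$ kills the elementary elements. Therefore $\delta(u)\neq0$, and Lemma \ref{crit} applies.
\end{proof}

\subsection{Descent to the base}

Put $F=k(Z)$ and $L=k(Y)$. Both are full, and $L$ is the function field of a homogeneous space over $F$. We use the notation of Proposition \ref{gen} for $X_F$.

\begin{lem}\label{descent}
Let $F',D,E,M$ be as in that proposition, with $F'$ full. There is $c\in F'^\times$ such that:
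\begin{itemize}
\item[(1)] $\alpha_1(\pr[E\otimes_DM])=(\psi_1,c)$ in $\Br L'$;
\item[(2)] $3\mid v(c)$ for every normalised discrete valuation $v$ of $F'$ that is trivial on $k$ and has full residue field.
\end{itemize}
\end{lem}

\begin{proof}
Let $B$ be the generalised Severi--Brauer variety over $F'$ of left ideals of $D$ having the same dimension as $M$. It is a form of a Grassmannian, and it is rational over any field over which it has a point. Let $I\subset D_{F'(B)}$ be the generic ideal, and put
\[
z=\pr[E\otimes_DI]\in\CH_0(X_{F'(B)}).
\]

\emph{Step 1: the class $\tau(z)$ comes from $F'$.} Represent $z$ by a zero-cycle, and let $x$ be a point in its support. The normalisation of $B$ in the residue field of $x$ has a rational map to $X$. Over an open set $B^\circ\subset B$ whose complement has codimension at least $2$, all these normalisations are finite and flat, and all these maps are morphisms. Pulling back $\tau$ and taking corestrictions extends $\tau(z)$ to a class in $H^1(B^\circ,R)$.

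The variety $\overline{B^\circ}$ has only constant units. Its Picard group is $\Z$ or $0$, with trivial Galois action. Since $F'$ is full and $\Lambda^G=0$, there is no nonzero equivariant map $\Lambda\to\Z$. By \eqref{type}, $\tau(z)$ is the image of a class $\xi\in H^1(F',R)$.

Put $\gamma_i=\xi\cup e_i\in\Br F'$. By \eqref{rel}, the class $\gamma_i$ is split by $k_i$, and
\begin{equation}\label{sum}
\gamma_1+\gamma_2+\gamma_3=0 .
\end{equation}
Write $\gamma_1=(\psi_1,c)$. Over $F'(B)$, the class $\gamma_i$ becomes $\alpha_i(z)$.

\emph{Step 2: proof of (1).} The ideal $M$ is an $L'$-point of $B$. So $L'(B)/L'$ is purely transcendental, and $\Br L'\to\Br L'(B)$ is injective. Over $L'(B)$, the modules $I$ and $M$ have the same dimension, so they are isomorphic. Hence the two sides of (1) agree over $L'(B)$, and therefore over $L'$.

\emph{Step 3: proof of (2).} Let $\kappa$ be the residue field of $v$, and identify the completion of $F'$ with $\kappa((\pi))$ as a $k$-algebra. By Witt's theorem, the class of $D$ there is $A+(\psi,\pi)$, with $A\in\Br\kappa$ and $\psi\in H^1(\kappa,\Q/\Z)$.

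Let $\kappa_1$ be the function field over $\kappa_\psi$ of a Severi--Brauer variety of class $A$. The field $F_1=\kappa_1((\pi))$ splits $D$, so $F_1(B)/F_1$ is purely transcendental. A Gauss valuation on $F_1(B)$ extends $v$ with ramification index $1$. Its residue field $\kappa_2$ is purely transcendental over $\kappa_1$. The algebraic closure of $\kappa$ in $\kappa_2$ is $\kappa_\psi$, so the kernel of
\[
H^1(\kappa,\Q/\Z)\to H^1(\kappa_2,\Q/\Z)
\]
is the cyclic group generated by $\psi$.

The classes $\alpha_i(z)$ are unramified at this valuation of $F_1(B)$. Hence the three residues $\rho_i=\partial_v\gamma_i$ lie in one cyclic group.

On the other hand, $\rho_i$ is a multiple of $\psi_i|_\kappa$, and $\rho_1+\rho_2+\rho_3=0$ by \eqref{sum}. Since $\kappa$ is full, the $\psi_i|_\kappa$ are pairwise independent. Suppose $\rho_1\neq0$. Then $\rho_2\ne0$, as otherwise $\rho_1=-\rho_3$. So $\rho_1$ and $\rho_2$ generate a copy of $(\Z/3)^2$, which is not cyclic. Thus $\rho_1=v(c)\,\psi_1|_\kappa$ vanishes, and $3\mid v(c)$.
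\end{proof}

\begin{prop}\label{trivial}
For every $z\in\CH_0(X_L)$ we have $\alpha_1(z)=(\psi_1,f)$ for some $f\in\cN(L)$.
\end{prop}

\begin{proof}
By Proposition \ref{gen} and \eqref{split}, it suffices to treat $z=\pr\langle F',D,E\rangle$.

Suppose that $F'$ is not full. It contains some $k_i$, so $\langle F',D,E\rangle$ is the push-forward of a class in $K_0(X_{k_iL})$. Since $X(k)\ne\emptyset$, we have
\[
\Pic X_{k_iL}=(\Pic\overline X)^{C_i}=\Pic X_{k_i}.
\]
By \eqref{K0}, that class is the sum of a class defined over $k_i$ and a zero-cycle $z'$. The first summand contributes to $\alpha_1(z)$ a class $(\psi_1,a)$ with $a\in k^\times$. For the second, $\alpha_1(z')$ is split by $k_1$, so it equals $(\psi_1,y)$ with $y\in(k_iL)^\times$. Its corestriction is $(\psi_1,N_iy)$. This settles the first case.

Suppose that $F'$ is full, and take $c$ from Lemma \ref{descent}. Then
\[
\alpha_1(z)=(\psi_1,f),\qquad f=N_{F'/F}(c)\in k(Z)^\times .
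\]
Let $\Delta$ be a prime divisor of $Z$ with full function field. The order of $f$ along $\Delta$ is
\[
\sum_{v\mid\Delta}[\kappa(v):k(\Delta)]\,v(c).
\]
If $\kappa(v)$ is full, then $3\mid v(c)$. If not, $\kappa(v)$ contains some $k_i$, so $3\mid[\kappa(v):k(\Delta)]$. Hence $f$ is admissible on $Z$.

The $G$-module $\Pic Z_{\tk}$ is the group of invariants of $\Pic\overline Z$ under $\mathrm{Gal}(\overline k/\tk)$. It is therefore a direct summand of a permutation $G$-module. Lemmas \ref{perm} and \ref{crit} give $f\in\cN(F)\subset\cN(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma\in\CH^2(Y\times X)$, and let $z\in\CH_0(X_L)$ be its generic fibre. Over a dense open set $U\subset Y$, the class $\Gamma$ is represented by a cycle whose components are finite and \'etale over $U$. Pull-back and corestriction define $\Gamma^*\alpha_1\in\Br U$, with generic value $\alpha_1(z)$.

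By Proposition \ref{trivial}, after shrinking $U$ we have
\[
\Gamma^*\alpha_1=(\psi_1,f),\qquad f=a\prod_iN_iy_i,
\]
with $a\in k^\times$ and $y_i$ a unit on $U_{k_i}$.

Let $\Omega=k(X)$, and let $\eta\in X(\Omega)$ be the generic point. Suppose that $\eta=\Gamma_*w$ for some $w\in\CH_0(Y_\Omega)$. By the moving lemma, we may take $w$ supported in $U_\Omega$. Then
\[
(\psi_1,u)=\alpha_1(\eta)=(\Gamma^*\alpha_1)(w)=(\psi_1,f(w)),
\]
where units are evaluated on zero-cycles by taking norms. Now
\[
f(w)=a^{\deg w}\prod_iN_i\bigl(y_i(w)\bigr)\in\cN(\Omega),
\]
and $u/f(w)$ is a norm from $k_1\Omega$. So $u\in\cN(\Omega)$, contradicting Proposition \ref{nontrivial}.
\end{proof}

\section{Del Pezzo surfaces}

In this section $k$ is again an arbitrary field of characteristic $0$.

\begin{cor}\label{examples}
The conclusion of Theorem \ref{main} holds for the following surfaces $X$:
\begin{itemize}
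\item[(1)] del Pezzo surfaces of degree $3$, $2$, $1$ with Galois image $W(E_6)$, $W(E_7)$, $W(E_8)$ respectively;
\item[(2)] cubic surfaces $x_0^3+ax_1^3+bx_2^3+cx_3^3=0$ with $a,b,c$ independent in $k^\times/k^{\times3}$.
\end{itemize}
\end{cor}

\begin{proof}
Domination on zero-cycles is preserved by field extension and by birational modification of $X$.

In (1), let $d$ be the degree. The subgroup fixing each of $3-d$ disjoint exceptional curves is $W(E_6)$. Over its fixed field we can contract these curves, and we obtain a cubic surface with Galois image $W(E_6)$.

In (2), the Galois image over $k(\mu_3)$ is $(\Z/3)^3$; see \cite{CTKS}. A Sylow $3$-subgroup of $W(E_6)$ is $\Z/3\wr\Z/3$, and its only abelian subgroup of order $27$ is its base. So the Galois image is conjugate to $\langle\sigma_1,\sigma_2,\sigma_3\rangle$, which contains $G$.
\end{proof}

An example over $\Q$ is the surface $x_0^3+2x_1^3+3x_2^3+5x_3^3=0$, which has the rational point $(1:1:-1:0)$.

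\begin{cor}\label{threshold}
Let $X$ be a del Pezzo surface with a rational point, whose Galois image is the whole Weyl group. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has degree at least $4$;
\item[(ii)] $X$ is birational to a conic bundle over $\PP^1$;
\item[(iii)] $X$ is stably birational to a homogeneous fibration over some $\PP^n$;
\item[(iv)] some homogeneous fibration over some $\PP^n$ dominates $X$ on zero-cycles.
\end{itemize}
\end{cor}

\begin{proof}
In degree at least $5$ the surface is rational. In degree $4$ it is unirational \cite{Man}, so it has a rational point outside the exceptional curves. Blowing up that point gives a cubic surface containing a line, hence a conic bundle over $\PP^1$. Thus (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv). Finally, (iv) implies (i) by Corollary \ref{examples}.
\end{proof}

\begin{thebibliography}{CTKS87}

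\bibitem[AS26]{AS} V.~Alexeev and S.~Schreieder, \emph{Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces}, arXiv:2609.15930.

\bibitem[Cao18]{Cao} Y.~Cao, \emph{Troisi\`eme groupe de cohomologie non ramifi\'ee des torseurs universels sur les surfaces rationnelles}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Art.~12.

\bibitem[CT08]{CT08} J.-L.~Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes}, J. reine angew. Math. \textbf{618} (2008).

\bibitem[CTKS87]{CTKS} J.-L.~Colliot-Th\'el\`ene, D.~Kanevsky and J.-J.~Sansuc, \emph{Arithm\'etique des surfaces cubiques diagonales}, Lecture Notes in Math. \textbf{1290}, Springer, 1987.

\bibitem[CTK06]{CTK} J.-L.~Colliot-Th\'el\`ene and B.~Kunyavski\u{\i}, \emph{Groupe de Picard et groupe de Brauer des compactifications lisses d'espaces homog\`enes}, J. Algebraic Geom. \textbf{15} (2006).

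\bibitem[CTM04]{CTM} J.-L.~Colliot-Th\'el\`ene and D.~Madore, \emph{Surfaces de del Pezzo sans point rationnel sur un corps de dimension cohomologique un}, J. Inst. Math. Jussieu \textbf{3} (2004).

\bibitem[CTS77]{CTS77} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[CTS87]{CTS87} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987).

\bibitem[ELW15]{ELW} H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015).

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GS06]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

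\bibitem[HW16]{HW16} Y.~Harpaz and O.~Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. \textbf{183} (2016).

\bibitem[HW20]{HW20} Y.~Harpaz and O.~Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Isk79]{Isk} V.~A.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem[Man86]{Man} Yu.~I.~Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem[Mer97]{Mer97} A.~S.~Merkurjev, \emph{Comparison of the equivariant and the standard $K$-theory of algebraic varieties}, Algebra i Analiz \textbf{9} (1997).

\bibitem[Mer05]{Mer05} A.~S.~Merkurjev, \emph{Equivariant $K$-theory}, in Handbook of $K$-theory, Springer, 2005.

\bibitem[MP97]{MP} A.~S.~Merkurjev and I.~A.~Panin, \emph{$K$-theory of algebraic tori and toric varieties}, $K$-Theory \textbf{12} (1997).

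\bibitem[MPW96]{MPW} A.~S.~Merkurjev, I.~A.~Panin and A.~R.~Wadsworth, \emph{Index reduction formulas for twisted flag varieties, I}, $K$-Theory \textbf{10} (1996).

\bibitem[Sal88]{Sal} P.~Salberger, \emph{Zero-cycles on rational surfaces over number fields}, Invent. Math. \textbf{91} (1988).

\bibitem[STZ26]{STZ} F.~Scavia, Yu.~Tschinkel and Zh.~Zhang, \emph{Stably irrational universal torsors over geometrically rational surfaces}, arXiv:2612.51127.

\bibitem[Sko01]{Sko} A.~N.~Skorobogatov, \emph{Torsors and rational points}, Cambridge University Press, 2001.

\bibitem[Tho87]{Tho} R.~W.~Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Ann. of Math. Stud. \textbf{113}, Princeton University Press, 1987.

\bibitem[TZ26]{TZ} Yu.~Tschinkel and Zh.~Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.

\end{thebibliography}

\end{document}
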